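\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\pen}{\mathcal{L}}
\newcommand{\res}{\mathcal{R}}
\newcommand{\est}{\hat{\theta}}
\newcommand{\Te}{\Theta_\epsilon}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title{Short proofs of finite-sample risk bounds for maximum likelihood estimation with arbitrary penalties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Brinda and Klusowski extended the MDL resolvability bound to arbitrary penalties and used the extension to obtain explicit risk bounds of order $1/n$ on unbounded parameter grids. We give short, self-contained proofs of their general inequality and of both of their main bounds. The inequality takes one pointwise comparison and Jensen's inequality. The bounds, which originally rested on eight summation lemmas and three ranges of sample size, follow from one estimate for Gaussian sums and a geometric series. The argument improves the constants, removes a hypothesis, and avoids an original lemma that fails in high dimension.
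\end{abstract}

\section{Introduction}

\IEEEPARstart{T}{he} minimum description length (MDL) principle supplies risk bounds for penalized likelihood that hold at every sample size, whether or not the model contains the truth. Suppose $X\sim P$, and consider a countable model $\{P_\theta:\theta\in\Theta\}$ with a penalty $\pen:\Theta\to\R$. The \emph{penalized MLE} $\est$ maximizes $p_\theta(X)e^{-\pen(\theta)}$. Its risk is compared with
\begin{align*}
\res_{\Theta,\pen}(P):=\inf_{\theta\in\Theta}\{D(P\|P_\theta)+\pen(\theta)\},
\end{align*}
where $D$ is relative entropy. For $n$ iid observations and an iid model, the benchmark per observation is
\begin{align*}
\res^{(n)}_{\Theta,\pen}(P):=\inf_{\theta\in\Theta}\Big\{D(P\|P_\theta)+\frac{\pen(\theta)}{n}\Big\}.
\end{align*}
Loss is measured by the Bhattacharyya divergence $D_B$, defined through the Hellinger affinity $A$:
\begin{align*}
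D_B(P,Q):=-2\log A(P,Q),\qquad A(P,Q):=\E_{X\sim P}\sqrt{q(X)/p(X)}.
\end{align*}
Passing to $n$-fold products raises $A$ to the $n$th power and multiplies $D$ and $D_B$ by $n$.

The \emph{resolvability bound} says that $\E D_B(P,P_{\est})\le\res_{\Theta,\pen}(P)$ when $\sum_\theta e^{-\pen(\theta)/2}\le1$. It originates with Barron and Cover \cite{barron1991}, and this form is due to Li \cite{li1999}. Zhang \cite{zhang2006} derived it from an exponential moment inequality for randomized estimators, and showed how a localized correction term yields parametric rates of order $1/n$. Gr\"unwald and Mehta \cite{grunwald2017} generalized that inequality by means of a freely chosen weight function.

Brinda and Klusowski \cite{brinda2018} removed the condition on the penalty. Their result has two layers. The first is a general inequality involving an arbitrary \emph{pseudo-penalty} \cite[Thm II.1]{brinda2018}. The second, which they call their main bounds, treats unbounded grids on which the affinity has only a power decay \cite[Thms II.11 and II.12]{brinda2018}. We prove all three theorems in full.

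Nearly all the length of the original argument goes into the second layer, where a power function must be summed over a grid. That derivation moves points between three grids, matches shells of points with shells of cubes, integrates in polar coordinates, applies Stirling's formula, and separates three ranges of $n$. We compare every summand with a Gaussian instead, because Gaussian sums factor over coordinates. A power tail lies below a geometric mixture of Gaussians, and a squared norm penalty already supplies a Gaussian weight. One estimate therefore controls every sum that arises.

The individual tools are familiar. Our proof of the general inequality condenses the arguments of \cite{li1999,zhang2006,brinda2018}, which were already short, and has no new ingredient. Spending half of the loss to make the model summable is the device of \cite{zhang2006,brinda2018}, and \cite{brinda2018} uses Gaussian sums near the center of the grid. Such sums are also a standard way to count lattice points in high dimension \cite{mazo1990}. Writing a power as a mixture of Gaussians is classical for Epstein zeta functions (see \cite[Sec.~5]{luo2026} for a recent use), and our dyadic version is a form of peeling \cite{geer2000}. The contribution here is to combine these tools so that the geometric and gamma function estimates are no longer needed.

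Section~\ref{sec:countable} proves the general inequality and then the explicit bounds. Section~\ref{sec:dimension} explains why the original tail estimate has to be replaced in high dimension. The Appendix proves the two summation lemmas that we use. No proof relies on a result from the references.

Logarithms are natural, and lower-case letters denote densities. As in \cite{brinda2018}, we assume that a measurable maximizer $\est$ exists, with ties broken in any way. A risk bound is asserted whenever its right side is well defined in the extended reals. It is trivial if that side is $+\infty$, so we assume throughout that some $P_\theta$ has $D(P\|P_\theta)<\infty$. Numbered results of \cite{brinda2018} refer to its arXiv version.

\section{Countable models}\label{sec:countable}

It is convenient to leave the quantity being bounded unspecified. Each inequality needed later then comes from a substitution. Inequality \eqref{eq:pseudo} below is \cite[Thm II.1]{brinda2018}.

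\begin{theorem}\label{thm:general}
Suppose $X\sim P$ and $\est$ is the penalized MLE for a countable model $\Theta$ and an arbitrary penalty $\pen$. If $f:\Theta\to\R$ is such that $Z:=\sum_\theta e^{[f(\theta)-\pen(\theta)]/2}A(P,P_\theta)$ is finite, then
\begin{align}\label{eq:general}
\E f(\est)\le\res_{\Theta,\pen}(P)+2\log Z.
\end{align}
In particular, every pseudo-penalty $L:\Theta\to\R$ satisfies
\begin{align}\label{eq:pseudo}
\E D_B(P,P_{\est})\le\res_{\Theta,\pen}(P)+2\log\sum_{\theta\in\Theta}e^{-[\pen(\theta)+L(\theta)]/2}+\E L(\est).
\end{align}
\end{theorem}

\begin{proof}
Fix $\theta_0$ with $D(P\|P_{\theta_0})<\infty$. Then
\begin{align*}
Y:=\sqrt{e^{f(\est)-\pen(\theta_0)}\,\frac{p_{\theta_0}(X)}{p(X)}}
\ \le\ \sum_{\theta\in\Theta}\sqrt{e^{f(\theta)-\pen(\theta)}\,\frac{p_\theta(X)}{p(X)}},
\end{align*}
since, by the definition of $\est$, the term $\theta=\est$ alone is at least $Y$. The sum has mean $Z$, so Jensen's inequality gives
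\begin{align*}
\E f(\est)-\pen(\theta_0)-D(P\|P_{\theta_0})=2\,\E\log Y\le2\log Z.
\end{align*}
Optimizing over $\theta_0$ proves \eqref{eq:general}. For \eqref{eq:pseudo}, take $f(\theta)=D_B(P,P_\theta)-L(\theta)$, which cancels the affinities in $Z$.
\end{proof}

Infinite values cause no difficulty. The variables $(\log Y)_+\le Y$ and $\log(p/p_{\theta_0})(X)$ are integrable, so $\E f(\est)$ exists in $[-\infty,\infty)$ and may be added to any other expectation in that range. Parameters with $A(P,P_\theta)=0$ may be discarded beforehand. Almost surely they all have likelihood zero while $p_{\theta_0}(X)>0$, so none is selected.

\subsection{Half of the Bhattacharyya divergence as the loss}

From here on, the data $X^n$ are iid from $P$ and the model is iid. Apply \eqref{eq:general} to the product measures with
\begin{align*}
f(\theta)=\tfrac n2D_B(P,P_\theta)+\pen(\theta)\qquad\text{and with}\qquad f(\theta)=\tfrac n2D_B(P,P_\theta).
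\end{align*}
In both cases the divergence contributes a factor $A(P,P_\theta)^{-n/2}$ to the summand of $Z$, leaving $A(P,P_\theta)^{n/2}$. This gives the case $\alpha=1/2$ of \cite[Cors II.5 and II.6]{brinda2018}. The risk is never subtracted from both sides, so we do not need to know in advance that it is finite.

\begin{corollary}\label{cor:half}
For iid data and a countable iid model with any penalty $\pen$,
\begin{align}
\E D_B(P,P_{\est})&\le2\res^{(n)}_{\Theta,\pen}(P)+\frac4n\log\sum_{\theta\in\Theta}A(P,P_\theta)^{n/2}-\frac2n\,\E\pen(\est),\label{eq:without}\\
\E D_B(P,P_{\est})&\le2\res^{(n)}_{\Theta,\pen}(P)+\frac4n\log\sum_{\theta\in\Theta}e^{-\pen(\theta)/2}A(P,P_\theta)^{n/2}.\label{eq:with}
\end{align}
\end{corollary}

\subsection{Power decay of the Hellinger affinity}

Now let the model be indexed by an \emph{$\epsilon$-discretization} $\Te=\Theta\cap(v+\epsilon\Z^d)$ of a set $\Theta\subseteq\R^d$. All of our sums are expressed through the function
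\begin{align*}
G(s):=\Big(1+\frac{\sqrt{2\pi}\,s}{\epsilon}\Big)^d,\qquad s>0,
\end{align*}
which bounds the sum over $\Te$ of a Gaussian curve of height $1$ and width $s$ (Lemma~\ref{lem:gauss}). This function is increasing, is at least $1$, and satisfies
\begin{align}\label{eq:scaling}
G(\lambda s)\le\lambda^dG(s)\qquad\text{for }\lambda\ge1.
\end{align}

\begin{theorem}\label{thm:power}
Suppose $X^n$ is iid from $P$ and $\est$ is the penalized MLE over $\Te$. Assume there are points $\theta^*,\tilde\theta^*\in\R^d$, constants $a,b,c>0$ and a radius $R\ge11a^{1/b}$ such that, on $\Te$,
\begin{align*}
A(P,P_\theta)\le
\begin{cases}
e^{-c\|\theta-\tilde\theta^*\|^2}&\text{if }\|\theta-\theta^*\|\le R,\\
a/\|\theta-\theta^*\|^b&\text{otherwise.}
\end{cases}
\end{align*}
Define $S(\rho):=G\big(1/\sqrt{nc}\big)+2^{-nb/2}\,G\big(\rho/\sqrt{nb}\big)$.

(i) For any penalty $\pen$ and any $n\ge2(d+1)/b$,
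\begin{align*}
\E D_B(P,P_{\est})\le2\res^{(n)}_{\Te,\pen}(P)+\frac{4\log S(R)-2\,\E\pen(\est)}{n}.
\end{align*}

(ii) For $\pen(\theta)=\|\theta\|^2$ and any $n\ge1$,
\begin{align*}
\E D_B(P,P_{\est})\le2\res^{(n)}_{\Te,\pen}(P)+\frac{4\log S(\sqrt d)}{n}.
\end{align*}
\end{theorem}

\begin{proof}
We bound the sum in \eqref{eq:without} for (i) and the sum in \eqref{eq:with} for (ii). Put $q:=nb/2$. In either sum, the terms with $\|\theta-\theta^*\|\le R$ are at most $e^{-nc\|\theta-\tilde\theta^*\|^2/2}$, so by Lemma~\ref{lem:gauss} they total at most $G(1/\sqrt{nc})$. For the remaining points, $a^{1/b}\le R/11$ gives
\begin{align}\label{eq:outside}
A(P,P_\theta)^{n/2}\le\Big(\frac{R}{11\|\theta-\theta^*\|}\Big)^q\le11^{-q}.
\end{align}

In (i) we have $q\ge d+1$. By the first inequality in \eqref{eq:outside} and Lemma~\ref{lem:power}, the remaining terms total at most $2^{-q}G(R/\sqrt{nb})$.

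In (ii) the remaining terms carry the weight $e^{-\|\theta\|^2/2}$. By \eqref{eq:outside} and Lemma~\ref{lem:gauss}, they total at most
\begin{align*}
11^{-q}G(1)\le(e/11)^q\,G\big(e^{-q/d}\big)\le2^{-q}\,G\big(\sqrt{d/(nb)}\big).
\end{align*}
The first step is \eqref{eq:scaling} with $\lambda=e^{q/d}$. The second uses $e^{2q/d}\ge2q/d=nb/d$.
\end{proof}

Since $x+y\le2xy$ for $x,y\ge1$,
\begin{align*}
\log S(\rho)\le d\log\Big(1+\frac{\sqrt{2\pi}}{\epsilon\sqrt{nc}}\Big)+d\log\Big(1+\frac{\sqrt{2\pi}\,\rho}{\epsilon\sqrt{nb}}\Big)+\log2.
\end{align*}
Enlarging the constants, by $\sqrt{2\pi}<4\sqrt2<29$ and $4\log2<6$, recovers \cite[Thms II.11 and II.12]{brinda2018}.

\begin{corollary}\label{cor:original}
In case (i) of Theorem~\ref{thm:power},
\begin{align*}
\E D_B(P,P_{\est})\le2\res^{(n)}_{\Te,\pen}(P)
+\frac{4d}{n}\Big[\log\Big(1+\frac{2\sqrt{2\pi}}{\epsilon\sqrt{nc}}\Big)+\log\Big(1+\frac{4\sqrt2R}{\epsilon\sqrt{nb}}\Big)\Big]
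+\frac{6-2\,\E\pen(\est)}{n}.
\end{align*}
In case (ii),
\begin{align*}
\E D_B(P,P_{\est})\le2\res^{(n)}_{\Te,\pen}(P)
&+\frac{4d}{n}\Big[\log\Big(1+\frac{2\sqrt{2\pi}}{\epsilon\sqrt{nc}}\Big)+\log\Big(1+\frac{29\sqrt d+6R}{\epsilon\sqrt{nb}}\Big)\Big]\\
&+\frac{4\log(2+44/R^3)+2\|\theta^*\|^2+8}{n}.
\end{align*}
\end{corollary}

Theorem~\ref{thm:power} is somewhat stronger than the original statements. Their additional hypothesis $R\ge3\epsilon$ is not needed, and the remainder in (ii) involves neither $R$ nor $\theta^*$. Also, when $\epsilon$ is proportional to $1/\sqrt n$, both values of $G$ in $S(\rho)$ are constant in $n$. The power tail then contributes only an exponentially small amount to the bound.

\section{Tail summations in high dimension}\label{sec:dimension}

The original tail estimates all pass through \cite[Lemma III.11]{brinda2018}. For non-negative, non-increasing $g$ and $R\ge3\epsilon$, that lemma asserts
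\begin{align*}
\sum_{\theta\in\Te:\ \|\theta-\theta^*\|>R}g(\|\theta-\theta^*\|)\le\frac{2\pi^{d/2}}{(\epsilon/4)^d\,\Gamma(d/2)}\int_{R/4}^\infty g(r)\,r^{d-1}\,dr.
\end{align*}
This is false for large $d$. Take $\Te=\Z^d$, $\epsilon=1$, $\theta^*=0$ and $R=3$, and let $g$ be the indicator of $[0,4]$. The point $(4,0,\dots,0)$ makes the left side at least $1$. The right side is at most $16^d\pi^{d/2}/\Gamma(d/2+1)$, which tends to $0$.

A ball whose radius is small compared with $\epsilon\sqrt d$ can contain far more grid-points than its volume suggests. The term $1$ in each factor of $G$ accounts for this effect. Corollary~\ref{cor:original} shows that the two theorems themselves are correct as stated, in every dimension.

\section*{Appendix}

\subsection*{Summations over grid-points}

The two lemmas below take the place of \cite[Lemmas III.9--III.16]{brinda2018}. The first is \cite[Lemma III.10]{brinda2018} with a better constant and a direct proof.

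\begin{lemma}\label{lem:gauss}
For every $w\in\R^d$ and $s>0$,
\begin{align*}
\sum_{\theta\in\Te}e^{-\|\theta-w\|^2/(2s^2)}\le G(s).
\end{align*}
\end{lemma}

\begin{proof}
Extend the sum to all of $v+\epsilon\Z^d$. It then factors over coordinates, so we may take $d=1$. Let $h(x):=e^{-(x-w)^2/(2s^2)}$. For $0<u<1$, the set $\{h>u\}$ is an interval, so it contains at most $1+|\{h>u\}|/\epsilon$ grid-points, where $|\cdot|$ denotes length. Integrating over $u\in(0,1)$ gives $\sum_\theta h(\theta)\le1+\epsilon^{-1}\int_\R h=1+\sqrt{2\pi}\,s/\epsilon$.
\end{proof}

\begin{lemma}\label{lem:power}
For every $\theta^*\in\R^d$, $R>0$ and $q\ge d+1$,
\begin{align*}
\sum_{\theta\in\Te:\ \|\theta-\theta^*\|\ge R}\Big(\frac{R}{11\|\theta-\theta^*\|}\Big)^q\le2^{-q}\,G\big(R/\sqrt{2q}\big).
\end{align*}
\end{lemma}

\begin{proof}
Put $s_k:=2^kR/\sqrt{2q}$. Given $r\ge R$, choose the integer $k\ge1$ with $2^{k-1}R\le r<2^kR$. Then $r^2/(2s_k^2)\le q$. Because $4e<11$,
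\begin{align*}
\Big(\frac{R}{11r}\Big)^q\le\Big(\frac2{11}\Big)^q2^{-kq}\le2^{-q}\,2^{-kq}e^{-q}\le2^{-q}\,2^{-kq}e^{-r^2/(2s_k^2)}.
\end{align*}
Replace the right side by its sum over all $k\ge1$, set $r=\|\theta-\theta^*\|$, and sum over $\theta$. By Lemma~\ref{lem:gauss} and \eqref{eq:scaling}, the result is at most
\begin{align*}
2^{-q}\sum_{k\ge1}2^{-kq}G(s_k)\le2^{-q}G(s_0)\sum_{k\ge1}2^{-k(q-d)}\le2^{-q}G(s_0),
\end{align*}
where the last step uses $q-d\ge1$.
\end{proof}

\end{document}
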